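\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\A}{\mathbb A}
\newcommand{\cG}{\mathcal G}
\newcommand{\lm}{{\vdash}}
\newcommand{\rmk}{{\dashv}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{A Tits alternative for groups with Cannon's algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cannon's algorithms, introduced by Goodman and Shapiro, extend Dehn's
algorithm by admitting auxiliary letters. We prove that a group with such an
algorithm, or more generally with growing context-sensitive word problem,
either is virtually nilpotent or contains a stable free subgroup of rank two.
In fact, every subgroup whose growth in the ambient group exceeds a fixed
polynomial contains such a free subgroup and has finite centralizer. We also
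prove that a finitely generated relatively hyperbolic group has a Cannon's
algorithm if and only if its peripheral subgroups do.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cannon's algorithms}
Dehn solved the word problem in a surface group by shortening words, one
subword at a time, according to a finite list of rules. The groups in which
this can be done are the hyperbolic groups. Following a suggestion of Cannon,
Goodman and Shapiro \cite{GS} allowed the rules to use letters which have no
meaning in the group. Such letters let a rewriting system count in place
notation, and this is enough to handle nilpotent groups. It is natural to ask
what else they can do in the absence of negative curvature. We shall see that,
in a precise sense, they can do nothing else.

Let us recall the definitions. Let $G$ be a group with finite symmetric
generating set $\cG$. Write $\ell(w)$ for the length of a word, $|g|$ for the
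length of a group element, and $B(n)$ for the ball of radius $n$ in $G$. Take
a finite alphabet $\A\supseteq\cG$ and a finite set of rules $u\to v$ over
$\A$ with $\ell(v)<\ell(u)$. A rule may be \emph{anchored}, in which case it
applies only at the start of a word.

The \emph{incremental rewriting algorithm} repeatedly applies the rule whose
left-hand side ends earliest in the current word. Ties are broken in favor of
longer left-hand sides and then of anchored ones, and this is required to
determine the rule. The final word $R(w)$ is \emph{reduced}, meaning that no
rule applies to it, and $R(uv)=R(R(u)v)$ \cite[Lemma 2.1]{GS}. We have a
\emph{Cannon's algorithm} for $G$ if, for $w\in\cG^*$, the word $R(w)$ is
empty exactly when $w$ represents $1$.

In a \emph{non-deterministic Cannon's algorithm}, rules may be anchored at
either end or at both, and may be applied in any order. We then ask that $w$
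represent $1$ exactly when some sequence of rules deletes it.

\subsection{What was known}
Having a Cannon's algorithm is independent of the generating set, and passes
to finitely generated subgroups and to finite index overgroups
\cite[Theorems 2.9--2.11]{GS}. Finitely generated virtually nilpotent groups
have Cannon's algorithms \cite[Theorem 4.8]{GS}. So does a relatively
hyperbolic group, provided that for every $N$ its peripheral subgroups have
algorithms of a special kind, called $N$-tight \cite[Theorem 5.1]{GS}. Among
other things, these must rewrite every word for a short element to a geodesic.

Holt, Rees and Shapiro \cite{HRS} showed that $G$ has a non-deterministic
Cannon's algorithm if and only if its word problem is a growing
context-sensitive language. As they explain, this property is also independent
of the generating set and passes to finitely generated subgroups. By work of
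Kambites and Otto \cite{KO}, it holds for all groups with a Cannon's
algorithm, and for those with the non-incremental variant of \cite{GS}.

On the negative side, \cite[Theorems 7.1 and 7.2]{GS} exclude a Cannon's
algorithm when there are sets $S_1(n),S_2(n)\subseteq B(n)$, the first of
exponential size and the second of at least linear size, with every member of
the first family commuting with every member of the second. This was extended
to non-deterministic algorithms in \cite{HRS}, after the case of
$F_2\times F_2$ had been treated in \cite{KO}. We know of no stronger
obstruction in the literature. It says nothing about groups of intermediate
growth, nor about groups with small centralizers, such as free Burnside groups
of large odd exponent.

\subsection{Results}
We remove both the exponential growth and the commuting set from this
obstruction. Suppose that $G$ has a non-deterministic Cannon's algorithm. Our
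main result, Theorem~\ref{main}, gives constants $C$ and $\kappa$ such that
for \emph{every} set $T\subseteq B(n)$ with more than $Cn^\kappa$ elements,
\begin{enumerate}
\item two products of seven elements of $T$ freely generate a stable subgroup
of $G$, and
\item the centralizer of $T$ has at most $Cn^\kappa$ elements.
\end{enumerate}
Here a finitely generated subgroup is \emph{stable} \cite{DT} if it is
undistorted and, for all $\lambda$ and $\epsilon$, there is a bound on the
Hausdorff distance between any two $(\lambda,\epsilon)$-quasigeodesics of $G$
joining the same two points of the subgroup.

The earlier obstruction follows from (2). From (1) and Gromov's theorem we get
a Tits alternative: \emph{$G$ is virtually nilpotent or has a stable free
subgroup of rank two.} Thus the nilpotent theorem of \cite{GS} has a converse
among amenable groups, torsion groups, groups satisfying a law, and groups
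without Morse elements.

We also remove the tightness hypothesis from the main positive result of
\cite{GS}. Theorem~\ref{relhyp} says that \emph{a finitely generated
relatively hyperbolic group has a Cannon's algorithm if and only if each
peripheral subgroup has one.}

We prove the positive result first. Its key point is that any Cannon's
algorithm can be made to notice when its input represents a short element. The
negative results rest on the observation that the diagram of a computation is
a uniformly hyperbolic graph, and that a path of length $m$ across it
determines a group element up to exponentially many possibilities in $m$.

\subsection{Sources}
Weighted two-stack machines are due to Buntrock and Otto \cite{BO}. The
relative Dehn presentation of Lemma~\ref{reldehn} is a variant of a theorem of
Antol\'{\i}n and Ciobanu \cite[Section 5]{AC}. Our splicing lemma descends
from Hennie's crossing sequences \cite{He}, from the cuts of Dahlhaus and
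Warmuth \cite{DW}, and most directly from \cite[Section 6]{GS}. The use of
interchangeable subwords to get geometry out of a word problem follows Muller
and Schupp \cite{MS}. Bondarenko \cite{Bon} combined crossing sequences with
Gromov's theorem to study one-tape Turing machines. Hume and Sisto \cite{HS}
and Tessera \cite{T} obtained obstructions of a similar flavor for groups
which coarsely embed in hyperbolic groups. We have no such embedding
available, since our hyperbolic graph changes from one word to the next.

\section{Basic tools}\label{tools}

\subsection{Weights}
It is easier to design rules which reduce weight than rules which reduce
length. A \emph{stack machine} has disjoint finite alphabets $\Lambda$ and
$\Pi\supseteq\cG$ of \emph{stored} and \emph{pending} letters, a positive
integer weight for each letter, and a window size $V\ge1$. To some of the
words $uc$ with $u\in\Lambda^*$, $\ell(u)\le V$ and $c\in\Pi$, it assigns a
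word of $\Lambda^*\Pi^*$ of smaller total weight.

The machine acts on words of $\Lambda^*\Pi^*$, whose stored part we call the
\emph{stack}. Let $c$ be the first pending letter and let $u$ be the last $V$
letters of the stack, or the whole stack if it is shorter. A move replaces
$uc$ by the word assigned to it. The machine \emph{accepts} $w\in\cG^*$ if its
moves turn $w$ into the empty word.

\begin{lemma}\label{weights}
If a stack machine accepts exactly the words representing $1$ in $G$, then $G$
has a Cannon's algorithm.
\end{lemma}

\begin{proof}
Regard the moves as rules, anchored when $\ell(u)<V$. At most one rule applies
to a word of $\Lambda^*\Pi^*$, and in only one place. Take a new letter $\#$
and encode each letter $c$ of weight $m$ as $\#^{m-1}c$. Every occurrence of
one encoded word in another comes from an occurrence of the original words. So
the encoded rules, which reduce length, give an incremental rewriting
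algorithm which deletes the code of $w$ exactly when $w$ represents $1$.

Now use \cite[Lemma 2.5]{GS}. Given an incremental rewriting algorithm and
$n>0$, it provides another, whose input letters are the non-empty input words
of length at most $n$, and which deletes a string of these if and only if the
first algorithm deletes their concatenation. Take $n$ to be the largest weight
and identify each generator with its code.
\end{proof}

\subsection{Paths in hyperbolic graphs}
All points below are vertices, paths are edge paths, and logarithms are to
base $2$. Put $(x|y)_o=\frac12(d(o,x)+d(o,y)-d(x,y))$. For an integer
$\delta\ge1$, we call a connected graph \emph{$\delta$-hyperbolic} if the
following hold.
\begin{enumerate}
\item[(H1)] $(x|z)_o\ge\min\{(x|y)_o,(y|z)_o\}-\delta$ for all $o,x,y,z$.
\item[(H2)] For all $a,b,x$, each geodesic from $a$ to $b$ passes within
$(a|b)_x+\delta$ of $x$.
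\item[(H3)] Each side of a geodesic quadrilateral lies within $\delta$ of the
union of the other three.
\end{enumerate}
Every Gromov hyperbolic graph satisfies these for some $\delta$
\cite[III.H.1]{BH}. Repeated bisection and (H1) show that a path
$v_0,\dots,v_m$ with $m\ge1$ satisfies
\begin{equation}\label{chain}
(v_0|v_m)_o\ \ge\ \min_i d(o,v_i)-\tfrac12-\delta\lceil\log m\rceil .
\end{equation}

For an integer $k\ge1$ set
\[\theta(k)=1+2\delta\lceil\log 3k\rceil .\]
Call a path $v_0,\dots,v_n$ \emph{$k$-taut} if $d(v_i,v_j)>\theta(k)$ whenever
$k\le j-i\le3k$. The next two lemmas are forms of the local-to-global
principle \cite[Section 7.2]{G2} and the Morse lemma \cite[III.H.1.7]{BH}. We
give proofs because the dependence on $k$ matters.

\begin{lemma}\label{taut}
A $k$-taut path in a $\delta$-hyperbolic graph satisfies
$|j-i|\le k(d(v_i,v_j)+k+2)$ for all $i$ and $j$.
\end{lemma}

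\begin{proof}
Subpaths are $k$-taut, so we may take $i=0$ and $j=n$. Put
$q=\lfloor n/k\rfloor$. The claim is clear if $q\le2$, so assume $q\ge3$. Let
$f(i)=d(v_0,v_i)$. For $0\le s<q$, let $m_s$ be the minimum of $f$ on
$I_s=[sk,(s+1)k]$.

Suppose that $m_{s-1}\le m_s$ and $m_{s+1}\le m_s$ for some $s$. Let $i$ be
the last index in $I_{s-1}$, and $j$ the first in $I_{s+1}$, at which
$f\le m_s$. Since $f$ changes by at most $1$ at each step, $f(i)=f(j)=m_s$ and
$f\ge m_s$ on $[i,j]$. As $k\le j-i\le 3k$, inequality \eqref{chain} with
$o=v_0$ gives $d(v_i,v_j)\le\theta(k)$, contrary to tautness.

Since $m_0=0\le m_1$, it follows inductively that $m_1<m_2<\dots<m_{q-1}$.
Hence $f(n)\ge m_{q-1}-(k-1)\ge q-k-1$, and so $n<k(q+1)\le k(f(n)+k+2)$.
\end{proof}

\begin{lemma}\label{close}
There is $c=c(\delta)$ such that the following holds with
$D=D(k)=\lceil4\delta\log k+c\rceil$. Let $p=(v_0,\dots,v_n)$ be a $k$-taut
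path in a $\delta$-hyperbolic graph and let $\sigma$ be a geodesic with the
same ends. Then
\begin{enumerate}
\item every vertex of $\sigma$ is within $D$ of $p$;
\item for every $i$ there is $j$ with $|i-j|\le k(2D+k+3)$ and
$d(v_j,\sigma)\le D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $o$ be a vertex of $\sigma$ farthest from $p$, at distance $E$, and assume
$E\ge1$. Travel along $\sigma$ from $o$ in each direction for distance $2E$,
or until $\sigma$ ends, to reach $s$ and $s'$. Join these to nearest vertices
of $p$. Those two vertices are at most $6E$ apart, so by Lemma~\ref{taut} we
get a path from $s$ to $s'$ of length at most $2E+k(6E+k+2)\le11k^2E$. It
stays at distance at least $E$ from $o$. Since $(s|s')_o=0$,
inequality \eqref{chain} gives
\[E\le\tfrac12+\delta(1+\log 11+2\log k+\log E).\]
As $\delta\log E-E/2$ is bounded above in terms of $\delta$, this proves (1).

For (2), assign to each vertex of $\sigma$ an index $j$ with $v_j$ within $D$
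of it, using $0$ and $n$ for the two ends. By Lemma~\ref{taut}, successive
indices differ by at most $k(2D+k+3)$.
\end{proof}

\section{Relatively hyperbolic groups}

This section concerns the original, incremental, Cannon's algorithms.

\begin{theorem}\label{relhyp}
Let $G$ be finitely generated and hyperbolic relative to $P_1,\dots,P_m$. Then
$G$ has a Cannon's algorithm if and only if every $P_i$ has one.
\end{theorem}

\begin{corollary}\label{relnil}
A finitely generated group which is hyperbolic relative to virtually nilpotent
subgroups has a Cannon's algorithm.
\end{corollary}

\begin{corollary}
The fundamental group of a finite graph of finitely generated groups with
finite edge groups has a Cannon's algorithm if and only if all the vertex
groups do.
\end{corollary}

The first corollary follows from \cite[Theorem 4.8]{GS}. The second holds
because such a group is hyperbolic relative to its vertex groups \cite{Bow}.

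Fix a finite symmetric generating set $X$ for $G$ and put
$Z=(X\cup P_1\cup\dots\cup P_m)\setminus\{1\}$, regarded as a subset of $G$.
Let $\widehat\Gamma$ be the Cayley graph of $G$ with respect to $Z$. We need
three facts from \cite{O}.
\begin{enumerate}
\item[(a)] Each $P_i$ is finitely generated, and $P_i\cap P_j$ is finite for
$i\ne j$ (Propositions 2.29 and 2.36).
\item[(b)] The graph $\widehat\Gamma$ is hyperbolic (see Theorem 2.53).
\item[(c)] For each $N$ there is a finite set $\Xi_N\subseteq G$ with the
following property. If distinct points $g,g'$ of a left coset of $P_i$ are
joined in $\widehat\Gamma$ by a path of length at most $N$, no edge of which
has both ends in that coset, then $g^{-1}g'\in\Xi_N$. (Apply Lemma 2.27 to the
loop obtained by adding a $P_i$-edge from $g'$ to $g$. This edge is an
isolated component.)
\end{enumerate}
Call a word over $Z$ \emph{alternating} if no two consecutive letters lie in a
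common $P_i$.

\begin{lemma}[compare \cite{AC}]\label{reldehn}
There is a finite set $\Phi$ of non-geodesic words over $Z$ such that every
non-empty alternating word representing $1$ has a subword in $\Phi$.
\end{lemma}

\begin{proof}
Choose $k$ with $k>(2m+1)\theta(k)$, where $\theta$ is defined using the
hyperbolicity constant of $\widehat\Gamma$, and put $N=k(k+2)\ge3k$. Call a
letter of $Z$ \emph{large} if it lies outside $X$, $\Xi_{2N}$ and all the
$P_i\cap P_j$ with $i\neq j$. The label of a large edge $e$ lies in exactly
one $P_i$, and we write $C_e$ for the coset of $P_i$ containing the ends of
$e$. Let $\Phi$ consist of the non-geodesic words of length at most $N$ with
no large letters.

Let $p$ be a path of length at most $N$ whose label is alternating and has no
subword in $\Phi$. Write $d(p)$ for the distance between its ends.

\emph{Step 1: no subpath $q$ of length at least $2$ has $d(q)\le1$.} Otherwise
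take a shortest such $q=(q_0,\dots,q_l)$. It is not geodesic, so it has a
large edge $e=(q_{s-1},q_s)$. Close $q$ up to a loop, adding an edge if
necessary. By (c), another edge of this loop has both ends in $C_e$. Thus
$q_t\in C_e$ for some $t\notin\{s-1,s\}$, and by symmetry we may suppose
$t>s$. Since the label is alternating, $t\ge s+2$. But then
$(q_s,\dots,q_t)$ is a shorter example than $q$.

In particular, by Step 1 and alternation, $p$ meets $C_e$ only at the two ends
of $e$, for every large edge $e$ of $p$.

\emph{Step 2: $\ell(p)\le(2m+1)d(p)$.} Let $\gamma$ be a geodesic with the
same ends as $p$, and let $r$ be the number of large edges of $p$. For each
large edge $e$, fact (c) applied to the rest of the loop $p\gamma^{-1}$ shows
that some edge of $\gamma$ has both ends in $C_e$. The cosets $C_e$ are
distinct, and an edge lies in at most $m$ of them. So $r\le m\,d(p)$. Also, if
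$p=p'ep''$, then using that edge of $\gamma$ we get $d(p')+d(p'')\le d(p)+1$.
When $r=0$ the path $p$ is geodesic, so induction on $r$ gives
$\ell(p)\le d(p)+2r$. This proves Step 2.

Now let $w$ be an alternating word which represents $1$ and has no subword in
$\Phi$. By Step 2 it labels a $k$-taut loop. Lemma~\ref{taut} gives
$\ell(w)\le N$, and then Step 2 gives $\ell(w)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{relhyp}]
One direction follows from (a) and \cite[Theorem 2.10]{GS}. For the other, we
may assume that no $P_i$ is trivial. For each $u\in\Phi$ choose a shorter word
$v_u$ over $Z$ representing the same element. Let $Y\subseteq Z$ be a finite
symmetric set containing $X\setminus\{1\}$, the letters of all the $u$ and
$v_u$, the non-trivial elements of all the $P_i\cap P_j$ with $i\ne j$, and a
generating set for each $P_i$. Call the letters of $Y$ \emph{short} and the
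other letters of $Z$ \emph{long}. A long letter lies in exactly one $P_i$.

\emph{Step 1: a procedure over the infinite alphabet $Z$.} We keep a pair of
words $\sigma\in Z^*$ and $\pi\in Y^*$. At first $\sigma$ is empty and $\pi$
is the input. While $\pi$ is non-empty, let $y$ be its first letter and
perform the first of the following operations which applies. Any choice of $i$
or $u$ is made according to a fixed order.
\begin{enumerate}
\item Suppose that $y$ and the last letter $z$ of $\sigma$ lie in a common
$P_i$. If $zy$ is long, replace $z$ by $zy$ and delete $y$. If $zy$ is short,
delete $z$ and replace $y$ by $zy$. If $zy=1$, delete both.
\item If $\sigma y=\sigma'u$ with $u\in\Phi$, replace $\sigma$ by $\sigma'$
and $y$ by $v_u$.
\item Move $y$ to the end of $\sigma$.
\end{enumerate}
Throughout, $\sigma\pi$ represents the input element, and $\sigma$ is
alternating with no subword in $\Phi$. By Lemma~\ref{reldehn}, once $\pi$ is
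empty, $\sigma$ is empty if and only if the input represents $1$. By
Lemma~\ref{weights}, it suffices to carry out this procedure on a stack
machine. Doing so will also show that it terminates.

\emph{Step 2: storing long letters.} By \cite[Theorem 2.9]{GS}, $P_i$ has a
Cannon's algorithm over $Y_i=Y\cap P_i$. Let $R_i$ be its reduction map.
Rename letters so that the working alphabets $\A_i$ are disjoint from each
other and from $Y$. For $y\in Y_i$ write $y^{(i)}$ for its copy in $\A_i$, and
let $1^{(i)}$ be the empty word. Let $W$ bound the lengths of the words in
$\Phi$ and of the left-hand sides of these algorithms. We use a window of size
$W+1$.

The letters of $Y$ are pending and have weight $a$, to be chosen below. Each
has a stored copy of weight $a-1$. The letters of $\A_i$ are pending and have
weight $W+1$. Each has a stored copy of weight $W$. There is also a stored
marker $\mu_i$ of weight $a$ for each $i$.

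The stack records $\sigma$ letter by letter. A short letter is recorded by its
stored copy. A long letter $z\in P_i$ is recorded as $\mu_i$ followed by the
stored copy of $R_i(t)$, for some word $t$ representing $z$. Since $z\ne1$,
the word $R_i(t)$ is non-empty. Hence the machine can see which of (1)--(3)
applies.

Suppose the first pending letter is $c\in\A_i$, and the stack ends with
$\mu_i$ followed by a reduced word $\rho$. If $\rho c$ is reduced, the machine
stores $c$. Otherwise the algorithm for $P_i$ selects a rule $u\to v$ with $u$
a suffix of $\rho c$, where the marker tells us whether anchored rules apply.
The machine then replaces $u$ by the pending word $v$. Both moves reduce
weight, the second because
\[(\ell(u)-1)W+(W+1)>(\ell(u)-1)(W+1).\]
These moves absorb a pending word $t'\in\A_i^*$ and replace $\rho$ by
$R_i(\rho t')$.

\emph{Step 3: recognizing short elements.} To perform (1) we must decide
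whether $zy$ lies in $Y_i\cup\{1\}$. We try each candidate in turn,
multiplying by its inverse and undoing the multiplication if the result is not
trivial.

List $Y_i\cup\{1\}$ as $f_0=1,f_1,\dots,f_s$. For this $i$ introduce pending
letters $\tau_0,\dots,\tau_s$, where $\tau_j$ has weight $3(W+1)(s+1-j)$. The
machine begins operation (1) as follows. If $z$ is long, it replaces $y$ by
$y^{(i)}\tau_0$. If $z$ is short, it replaces the stored $z$ and the pending
$y$ by $\mu_iz^{(i)}y^{(i)}\tau_0$. When $\tau_j$ is the first pending letter,
it does one of two things.
\begin{itemize}
\item If the stack ends in $\mu_i$, it replaces $\mu_i\tau_j$ by the pending
letter $f_j\in Y$, or by the empty word if $j=0$.
\item Otherwise it replaces $\tau_j$ by
$f_j^{(i)}(f_{j+1}^{-1})^{(i)}\tau_{j+1}$ if $j<s$, and by $f_s^{(i)}$ if
$j=s$.
\end{itemize}
By induction on $j$ and the identity $R_i(R_i(t)t')=R_i(tt')$, when $\tau_j$
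is the first pending letter, the word after the last marker is $R_i(t)$ for
some $t$ representing $zyf_j^{-1}$. It is empty exactly when $zy=f_j$, and
then the first move completes (1). If every test fails, then $zy$ is long, and
absorbing the final $f_s^{(i)}$ leaves a record of $zy$ on the stack.

\emph{Step 4: the remaining weights.} The two test moves reduce weight. Choose
$a$ so that, for every $i$, the number $a-1$ exceeds $2(W+1)$ plus the weight
of $\tau_0$. Then the moves which begin (1) reduce weight. So does (3).
Finally, (2) reduces weight because $a>W$ gives
$(\ell(u)-1)(a-1)+a>(\ell(u)-1)a$.
\end{proof}

\section{Histories, hyperbolic diagrams and splicing}\label{diagrams}

In this section and the next, $G$ has a non-deterministic Cannon's algorithm
over $\cG$. We may assume that $\cG$ contains a letter representing $1$, since
adding one changes neither this hypothesis nor the word metric. Our aim here
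is to attach a hyperbolic graph to each word representing $1$.

\subsection{Histories}
Introduce end markers $\lm$ and $\rmk$. Replace each anchored rule $u\to v$ by
$\lm u\to\lm v$, $u\rmk\to v\rmk$ or $\lm u\rmk\to\lm v\rmk$ as appropriate,
and add a rule deleting $\lm\rmk$. Now no rule is anchored, and $w$ represents
$1$ if and only if $\lm w\rmk$ can be deleted. Let $W\ge2$ bound the lengths
of the left-hand sides.

We arrange for all the rewriting to happen at a single moving head. Take a new
letter $h$ and a barred copy $\bar c$ of every other letter $c$, including the
markers. The \emph{head rules} are
\[hc\to\bar ch\quad\text{for each letter $c$},\qquad
\bar uh\to hv\quad\text{for each rule $u\to v$}.\]
Give $c$, $\bar c$ and $h$ the weights $W+1$, $W$ and $1$. Every head rule
reduces weight, and has exactly one $h$ on each side. A \emph{history} of
$w\in\cG^*$ is a sequence of applications of head rules, called \emph{steps},
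which takes $h\lm w\rmk$ to $h$.

\begin{lemma}\label{history}
A word has a history if and only if it represents $1$.
\end{lemma}

\begin{proof}
Erasing $h$ and the bars from a history gives a deletion of $\lm w\rmk$.
Conversely, consider the finitely many ways of deleting $\lm w\rmk$. Let $n_t$
be the number of letters preceding the $t$-th left-hand side, and choose a
deletion with $(n_1,n_2,\dots)$ lexicographically least. The $(t+1)$-st
left-hand side does not lie within the first $n_t$ letters, for otherwise we
could interchange the two substitutions and decrease $n_t$. After imitating
the $t$-th substitution, the head has $n_t$ letters to its left. It can
therefore move right to the end of the next left-hand side and imitate the
next substitution.
\end{proof}

The \emph{diagram} $\Delta$ of a history is the following plane graph. Begin
with a horizontal path whose edges spell $h\lm w\rmk$. At each step, the
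left-hand side labels a subpath of the current lower boundary. Draw below it a
new path with the same ends, labelled by the right-hand side.

The bounded faces of $\Delta$ correspond to the steps, and have perimeter at
most $2W+1$. Above each edge lies the step which produced it, unless the edge
is in the top row. Below each edge lies the step which consumed it, unless the
edge is the final $h$.

\begin{lemma}\label{hyperbolic}
There is $\delta$ such that every diagram is $\delta$-hyperbolic.
\end{lemma}

\begin{proof}
Consider a simple loop of length $m$. Sum the loss of weight over the faces it
encloses. Each face contributes at least $1$. An edge strictly inside the loop
is produced by one of these faces and consumed by another, so its
contributions cancel. Hence the loop encloses at most $(W+1)m$ faces.
Decomposing into simple loops and backtracks, we see that any loop of length
$m$ can be filled by at most $(W+1)m$ faces.

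Join all the diagrams at a single vertex. In the resulting graph every loop is
filled by linearly many loops of length at most $2W+1$. A geodesic space with
such a linear isoperimetric inequality is hyperbolic \cite[III.H.2.9]{BH}, and
each diagram is a convex subgraph of this one.
\end{proof}

\subsection{Splicing}
Suppose $w=w_1sw_2$ with $s$ non-empty. To \emph{color} a history of $w$, make
the letters of $s$ red and the other letters of $h\lm w\rmk$ blue, and make
each step red or blue in any way at all. The letters produced by a step,
including $h$, take the color of that step. A step is \emph{mixed} if it
consumes a letter of the other color.

The \emph{record} of a mixed step consists of its rule, its color, the colors
of the letters it consumes, and the colors of the letters immediately to the
left and right of these (or the fact that there is no such letter). The number
of possible records is at most some $K\ge2$ depending only on the rules. The
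\emph{transcript} of a colored history is the list of the records of its mixed
steps, in order.

\begin{lemma}\label{splice}
If colored histories of $w_1sw_2$ and $w_1's'w_2'$ have the same transcript,
then $s$ and $s'$ represent the same element of $G$.
\end{lemma}

\begin{proof}
A \emph{block} of a colored word is a maximal non-empty subword of one color.
Call two colored words $z,z'$ \emph{similar} if their blocks have the same
sequence of colors. In that case let $z*z'$ be the word which takes its blue
blocks from $z$ and its red blocks from $z'$. Then $z*z=z$. If $z_1,z_2$ are
similar to $z_1',z_2'$ respectively, then $z_1z_2$ is similar to $z_1'z_2'$
and
\begin{equation}\label{product}
(z_1z_2)*(z_1'z_2')=(z_1*z_1')(z_2*z_2').
\end{equation}
Call words $z,z'$ from the two histories \emph{aligned} if they are similar
and $h$ lies in corresponding blocks. The initial words are aligned. We
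advance through the two histories together, keeping the words aligned, and
show that $z*z'$ changes only by head rules.

First advance each history until just before its next mixed step, or to its
end if there is none. An unmixed step changes only the block containing $h$,
and that block still contains $h$ afterwards. So the words remain aligned. If
this block is blue, the steps of the second history do not affect $z*z'$,
while the steps of the first can be performed on $z*z'$. If it is red, the
roles are reversed.

Next come two mixed steps with the same record, say $z_1uz_2\to z_1vz_2$ and
$z_1'uz_2'\to z_1'vz_2'$. The colored words $u$ and $v$ are the same in both.
By alignment, $z_1uz_2$ and $z_1'uz_2'$ have the same number of changes of
color to the left of $h$. By the record, $z_1$ and $z_1'$ are both empty or
end in the same color. Hence $z_1$ and $z_1'$ are similar, and in the same way
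so are $z_2$ and $z_2'$. Thus the new words are aligned. By \eqref{product},
the spliced word changes from $(z_1*z_1')u(z_2*z_2')$ to
$(z_1*z_1')v(z_2*z_2')$, which is an application of a head rule.

Repeating this, we take $h\lm w_1s'w_2\rmk$ to $h$. By Lemma~\ref{history},
both $w_1s'w_2$ and $w_1sw_2$ represent $1$.
\end{proof}

The following theorem contains everything we shall use about the algorithm.

\begin{theorem}\label{diagramthm}
There are constants $\delta$ and $K$, and sets
$\Omega_0\subseteq\Omega_1\subseteq\dots\subseteq G$ with
$|\Omega_m|\le K^{m+1}$, with the following property. For each word
$w=c_1\dots c_n$ over $\cG$ representing $1$ there is a $\delta$-hyperbolic
graph $\Delta(w)$ containing a path $v_0,\dots,v_n$ such that
\begin{enumerate}
\item $d(v_0,v_n)\le4$;
\item if $i<j$ and $d(v_i,v_j)\le m$, then $c_{i+1}\dots c_j$ represents an
element of $\Omega_m$.
\end{enumerate}
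\end{theorem}

\begin{proof}
Let $\Omega_m$ be the set of elements represented by the red input subwords of
colored histories with at most $m$ mixed steps. By Lemma~\ref{splice},
$|\Omega_m|\le1+K+\dots+K^m\le K^{m+1}$.

Let $\Delta(w)$ be the diagram of any history of $w$, and let $v_0,\dots,v_n$
be the part of the top row labelled $w$. The edges labelled by the initial
$\lm$, the initial $h$, the final $h$ and the initial $\rmk$ join $v_0$ to
$v_n$. This gives (1).

For (2), take a geodesic from $v_i$ to $v_j$, and complete it to a simple
closed curve in the plane by an arc above the top row. Color the faces inside
this curve red and the others blue, and take $c_{i+1}\dots c_j$ as the red
input subword. The points just above a top edge are inside the curve exactly
when that edge lies between $v_i$ and $v_j$. So every edge is red if the
points just above it are inside the curve, and blue otherwise. It follows that
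every mixed step consumes an edge of the geodesic. No edge is consumed twice,
so there are at most $m$ mixed steps.
\end{proof}

\section{Rigid words}\label{rigidwords}

We keep $\delta$, $K$ and $\Omega_m$ from Theorem~\ref{diagramthm}, and take
$\theta(k)$ and $D(k)$ as in Section~\ref{tools}.

\begin{definition}
A word over $\cG$ is \emph{$k$-rigid} if none of its subwords $s$ with
$k\le\ell(s)\le3k$ represents an element of $\Omega_{\theta(k)}$.
\end{definition}

Whenever a $k$-rigid word occurs inside a word $w$ representing $1$, the
corresponding path in $\Delta(w)$ is $k$-taut. This holds whatever the rest of
$w$ may be, and it forces rigid words to behave like geodesics in a hyperbolic
group. On the other hand, $\Omega_{\theta(k)}$ has only polynomially many
elements in $k$, and this makes rigid words easy to find.

\begin{lemma}\label{qg}
If a $k$-rigid word $p$ represents $g$, then $\ell(p)\le k(|g|+k+6)$.
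\end{lemma}

\begin{proof}
Let $q$ be a shortest word for $g^{-1}$. In $\Delta(pq)$ the ends of the path
labelled $p$ are at most $|g|+4$ apart. Apply Lemma~\ref{taut}.
\end{proof}

\begin{lemma}\label{morse}
Let $p$ be a path in the Cayley graph of $G$ with $k$-rigid label, and let $q$
be a $(\lambda,\epsilon)$-quasigeodesic with the same ends. The Hausdorff
distance between $p$ and $q$ has a bound which depends on $k$, $\lambda$ and
$\epsilon$, but not on $p$ or $q$.
\end{lemma}

\begin{proof}
After moving $q$ a bounded distance and changing $\lambda$ and $\epsilon$, we
may assume that $q$ is an edge path, and that each subpath whose ends are at
distance $d$ has length at most $\lambda d+\epsilon$
\cite[III.H.1.11]{BH}. Put $L=\lceil2\lambda k\delta\rceil$ and
$r=L+D(k)+\delta$. Choose an integer $R\ge1$ greater than the length of every
element of the finite set $\Omega_r$.

Let $q'$ be a maximal subpath of $q$ whose vertices are all at distance at
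least $R$ from $p$. Its ends can be joined to $p$ by paths of length $R$.
Reversing $q'$ if necessary, we get a loop $p'\beta q'\alpha$, where $p'$ is a
subpath of $p$ and $\ell(\alpha)=\ell(\beta)=R$. Let $w$ be its label. We now
work in $\Delta(w)$, and use the same names for the four parts of the path
$v_0,\dots,v_n$. Let $a=v_0$ and $b$ be the ends of $p'$.

Let $x$ be a vertex of $q'$. The subword of $w$ from any vertex of $p'$ to $x$
represents an element of length at least $R$, which is not in $\Omega_r$. So
$d(x,p')>r$. By Lemma~\ref{close}(1) and (H2), $(a|b)_x\ge L$. If
$d(x,x')\le L$, then
\[(x|x')_a\ \ge\ d(a,x)-L\ \ge\ d(a,x)-(a|b)_x\ =\ (x|b)_a ,\]
and (H1) gives $(x'|b)_a\ge(x|b)_a-\delta$.

Follow the function $(\,\cdot\,|b)_a$ along $\beta q'\alpha$. It starts at
$d(a,b)$ and ends at a value of at most $d(a,v_n)\le4$. It drops by at most
$R$ along each of $\beta$ and $\alpha$, and by at most $\delta$ along each
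piece of $q'$ of length at most $L$. Hence
\[d(a,b)\le2R+4+\delta+\delta\,\ell(q')/L .\]
The quasigeodesic inequality in $G$ and Lemma~\ref{taut} give
\[\ell(q')\le\lambda(2R+\ell(p'))+\epsilon,\qquad
\ell(p')\le k(d(a,b)+k+2).\]
Since $\lambda k\delta/L\le\frac12$, these three inequalities bound
$\ell(q')$.

Thus, in the Cayley graph, $q$ lies within a bounded distance $R'$ of $p$.
Assign to each vertex of $q$ a vertex of $p$ within $R'$ of it, sending ends
to ends. Successive choices are at most $2R'+1$ apart, so by Lemma~\ref{qg}
they are a bounded distance apart along $p$. Hence $p$ also lies within a
bounded distance of $q$.
\end{proof}

Say that words $x,y$ of length $7n$ form a \emph{rigid pair at scale $n$} if
every freely reduced word in $x^{\pm1},y^{\pm1}$, written out over $\cG$
without cancellation, is $2n$-rigid.

\begin{lemma}\label{exists}
Let $n\ge1$ and $T\subseteq B(n)$. If $|T|>1008\,n^2K^{\theta(2n)+1}$, there
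is a rigid pair at scale $n$ each of whose members represents a product of
seven elements of $T$.
\end{lemma}

\begin{proof}
Using the identity letter, fix a word of length exactly $n$ for each element
of $T$. Choose $a_1,\dots,a_{14}$ from these words independently and uniformly
at random. Put $x=a_1\dots a_7$ and $y=a_8\dots a_{14}$.

A subword of length at most $6n$ in a freely reduced word in $x$ and $y$
already occurs in one of the twelve freely reduced words of length two. So
there are at most $12\cdot14n\cdot6n=1008n^2$ positions of subwords to
consider. Fix one, of length between $2n$ and $6n$. It contains a whole factor
$a_i^{\pm1}$ and meets at most seven consecutive factors. Any seven
consecutive factors have distinct indices. Once the $a_j$ with $j\ne i$ are
fixed, the subword therefore represents $ga_i^{\pm1}g'$ with $g$ and $g'$
fixed. This lies in $\Omega_{\theta(2n)}$ with probability at most
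$K^{\theta(2n)+1}/|T|$. The sum of these probabilities is less than $1$.
\end{proof}

\begin{lemma}\label{stable}
A rigid pair freely generates a stable subgroup $F$ of $G$.
\end{lemma}

\begin{proof}
Let the scale be $n$. If a freely reduced word of length $m$ in $x$ and $y$
represents $g$, then $7nm\le2n(|g|+2n+6)$ by Lemma~\ref{qg}. So the map from
the free group to $G$ is a quasi-isometric embedding. Its kernel is finite,
hence trivial. Any two points of $F$ are joined by a path with $2n$-rigid
label, and stability follows from Lemma~\ref{morse}.
\end{proof}

\begin{lemma}\label{centralizer}
There is a polynomial $M$ with the following property. If $F$ is generated by
a rigid pair at scale $n$ and $1\ne g\in F$, then the centralizer $C_G(g)$
meets at most $M(n)$ left cosets of $F$.
\end{lemma}

\begin{proof}
Put $k=2n$, $D=D(k)$, $L=k(2D+k+3)$ and $r=2D+\delta$. Conjugating in $F$, we
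may assume that $g$ is a cyclically reduced word in $x$ and $y$. We write it
out over $\cG$. All its positive and negative powers are then $k$-rigid.

Let $z$ be a word for an element of $C_G(g)$, and consider
\[w=g^{2N}zg^{-2N}z^{-1}.\]
Let $p$ and $p'$ be the $k$-taut paths in $\Delta(w)$ labelled $g^{2N}$ and
$g^{-2N}$, and let $\sigma$ and $\sigma'$ be geodesics joining their
respective ends. These are opposite sides of a geodesic quadrilateral whose
other two sides have length at most $\ell(z)+4$.

By Lemma~\ref{close}(2) there is a vertex $v_j$ of $p$ with
$|j-N\ell(g)|\le L$ which is within $D$ of a vertex $o$ of $\sigma$. By
Lemma~\ref{taut}, if $N$ is large enough then $o$ is farther than
$\ell(z)+4+\delta$ from both ends of $\sigma$. By (H3) it is then within
$\delta$ of $\sigma'$. So by Lemma~\ref{close}(1), $d(v_j,v_{j'})\le r$ for
some vertex $v_{j'}$ of $p'$.

The first $j$ letters of $w$ represent $g^Ns$, where $s$ is a prefix of length
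at most $L$ of a power of $g$ or of $g^{-1}$. The first $j'$ letters represent
$g^{2N}zft$, where $f\in F$ and $t$ is a proper prefix of one of
$x^{\pm1},y^{\pm1}$. Theorem~\ref{diagramthm} gives
$s^{-1}g^Nzft\in\Omega_r$. Since $z$ commutes with $g$,
\[zg^Nf\in s\,\Omega_r\,t^{-1}.\]
The left-hand side lies in $zF$. The words $s$ and $t$ range over sets of size
at most $2L+1$ and $28n$ which do not depend on $z$ or $N$. So there are at
most $28n(2L+1)K^{r+1}$ possibilities for $zF$. Since $D$ grows
logarithmically in $n$, this is bounded by a polynomial in $n$.
\end{proof}

\section{The alternative, and groups with no Cannon's algorithm}

We can now assemble the main theorem.

\begin{theorem}\label{main}
Let $G$ be a finitely generated group with a non-deterministic Cannon's
algorithm, or equivalently with growing context-sensitive word problem. There
are constants $C$ and $\kappa$ such that the following hold whenever $n\ge1$,
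$T\subseteq B(n)$ and $|T|>Cn^\kappa$.
\begin{enumerate}
\item There are $x$ and $y$, each a product of seven elements of $T$, which
freely generate a stable subgroup $F$ of $G$. Moreover, the centralizer of any
non-trivial element of $F$ meets at most $Cn^\kappa$ left cosets of $F$.
\item At most $Cn^\kappa$ elements of $G$ commute with every element of $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\theta$ grows logarithmically, we can choose $C$ and $\kappa$ so that
$Cn^\kappa$ exceeds both $1008n^2K^{\theta(2n)+1}$ and $M(n)$ for all $n\ge1$.
Lemmas~\ref{exists}, \ref{stable} and \ref{centralizer} give (1). The
centralizer of $T$ lies in $C_G(x)$. It meets $F$ trivially, because $F$ has
trivial center. So its elements lie in distinct cosets of $F$, and (2)
follows.
\end{proof}

Taking $T=S_1(n)$ for one suitable $n$ in (2) recovers the criterion of
\cite{GS} and \cite{HRS} recalled in the introduction.

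\begin{theorem}\label{alternative}
Let $G$, $C$ and $\kappa$ be as in Theorem~\ref{main}. Every subgroup $H$ of
$G$, finitely generated or not, is of exactly one of the following two kinds.
\begin{enumerate}
\item $|H\cap B(n)|\le Cn^\kappa$ for all $n\ge1$. In this case every finitely
generated subgroup of $H$ is virtually nilpotent, with growth of degree at
most $\kappa$.
\item $H$ contains a free group of rank two which is stable in $G$. In this
case $C_G(H)$ is finite, and every infinite subgroup of $G$ normalized by $H$
is also of the second kind.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose the bound in (1) holds. The ball of radius $m$ in a finitely generated
subgroup of $H$ lies in $H\cap B(cm)$ for some constant $c$. So that subgroup
has polynomial growth of degree at most $\kappa$, and is virtually nilpotent
by Gromov's theorem \cite{G1}. In particular, $H$ is not of the second kind.

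Suppose the bound fails for some $n$. Theorem~\ref{main} with $T=H\cap B(n)$
gives a stable free subgroup $F=\langle x,y\rangle$ of $H$, and shows that
$C_G(H)$ is finite.

It remains to rule out an infinite subgroup $N$ of the first kind normalized
by $H$. A non-trivial normal subgroup of $F$ is free and non-abelian, so
$N\cap F=1$. Choose distinct $z_1,\dots,z_l\in N$ with $l>Cn^\kappa$. They lie
in distinct cosets of $F$. There are at least $3^m$ elements $f\in F$ of
length at most $m$ in $x$ and $y$. For each of them, the entries of
$(fz_1f^{-1},\dots,fz_lf^{-1})$ lie in $N\cap B(14nm+\max_i|z_i|)$. So this
tuple takes only polynomially many values in $m$. For large $m$, two distinct
elements $f,f'$ give the same tuple. Then $f^{-1}f'$ commutes with every
$z_i$, contrary to Theorem~\ref{main}(1).
\end{proof}

\begin{corollary}\label{iff}
Let $G$ be a finitely generated group with no stable free subgroup of rank
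two. The following are equivalent:
\begin{enumerate}
\item $G$ has a Cannon's algorithm;
\item $G$ has a non-deterministic Cannon's algorithm;
\item $G$ is virtually nilpotent.
\end{enumerate}
In particular, this holds if $G$ is amenable or satisfies a non-trivial law.
\end{corollary}

\begin{proof}
Theorem~\ref{alternative} with $H=G$ shows that (2) implies (3). The
implications from (3) to (1) and from (1) to (2) were recalled in the
introduction.
\end{proof}

\begin{corollary}
No group of intermediate growth, and no infinite finitely generated torsion
group, has a Cannon's algorithm, deterministic or not. \qed
\end{corollary}

\begin{corollary}
The three conditions of Corollary~\ref{iff} are also equivalent if the
finitely generated group $G$ is a direct product of two infinite groups, or
has an infinite normal subgroup containing no free group of rank two.
\end{corollary}

\begin{proof}
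Assume (2) and apply Theorem~\ref{alternative}. In the first case each factor
is finitely generated and has infinite centralizer, so is virtually nilpotent.
In the second case the normal subgroup is of the first kind, and hence so is
$G$.
\end{proof}

The positive and negative results together settle the question for two
further families.

\begin{theorem}
Let $G$ be finitely generated and hyperbolic relative to $P_1,\dots,P_m$, and
suppose that no $P_i$ has a stable free subgroup of rank two. If all the $P_i$
are virtually nilpotent, then $G$ has a Cannon's algorithm. Otherwise it does
not even have a non-deterministic one.
\end{theorem}

\begin{proof}
The first assertion is Corollary~\ref{relnil}. A non-deterministic algorithm
for $G$ gives one for each $P_i$, so the second follows from
Corollary~\ref{iff}.
\end{proof}

\begin{theorem}
Let $G$ be a lattice in a connected non-compact simple Lie group with trivial
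center. If the real rank is one, then $G$ has a Cannon's algorithm. Otherwise
it does not even have a non-deterministic one.
\end{theorem}

\begin{proof}
In rank one, a torsion-free subgroup of finite index is hyperbolic relative to
a possibly empty family of virtually nilpotent subgroups \cite{F}. Apply
Corollary~\ref{relnil} and \cite[Theorem 2.11]{GS}. A non-uniform lattice of
higher rank has an element $u$ of infinite order with $|u^m|=O(\log m)$
\cite{LMR}, and $\langle u\rangle$ is of neither kind in
Theorem~\ref{alternative}. (These two cases also follow from \cite{GS} and
\cite{HRS}.)

A uniform lattice of higher rank has exponential growth, and is
quasi-isometric to a symmetric space in which every geodesic segment lies in a
flat plane. Two points of that space at distance $r$ are joined by a segment
and by a semicircle, and these are $(2,0)$-quasigeodesics at Hausdorff
distance $r/2$. So $G$ has no infinite stable subgroup, and
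Corollary~\ref{iff} applies.
\end{proof}

These results do not classify all groups with Cannon's algorithms. In
particular, we have not shown that the graphs $\Delta(w)$ can be assembled
into one space on which $G$ acts.

\begin{question}
If a group has a Cannon's algorithm and is not virtually nilpotent, must it be
acylindrically hyperbolic?
\end{question}

\end{document}
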